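# Beyond $C^{1,1}$: sharp regularity for the operators between the fractional Laplacian and the nonlocal Monge–Ampère operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarelli and Soria-Carro proved that the equation $\mathcal F_k^su=u-\varphi$ in $\mathbb R^n$, $1\le k<n$, has a $C^{1,1}$ solution. We prove that this solution is locally $C^{2,2s-1}$, and that the exponent is optimal for every such $n,k$ and every $s\in(1/2,1)$, even for smooth $\varphi$. For the nonlocal Monge–Ampère operator ($k=n$) we obtain $C^{3,2s-1}$, which answers a question of Caffarelli and Silvestre. The regularity results follow from an interior theorem for strictly convex solutions.

## 1. Introduction

Fix $s\in(1/2,1)$ and $1\le k\le n$. Write points of $\mathbb R^n$ as $(y,z)\in\mathbb R^k\times\mathbb R^{n-k}$; the variable $z$ is absent if $k=n$. Let $\mathcal K$ be the set of measurable $K\ge0$ such that, for every $z$, the function $K(\cdot,z)$ has the same distribution function as $y\mapsto|(y,z)|^{-n-2s}$. Put

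$$w_{x,P}(a)=w(x+a)-w(x)-P\cdot a,\qquad w_x=w_{x,\nabla w(x)}.$$

For convex $u$, define

$$\mathcal Fu(x)=\mathcal F^s_ku(x)=\sup_{P\in\partial u(x)}\mathcal I[u_{x,P}],\qquad \mathcal I[g]=c_{n,s}\inf_{K\in\mathcal K}\int_{\mathbb R^n}gK,$$

where $c_{n,s}$ is the constant of $\Delta^s=-(-\Delta)^s$. For $k<n$ these are the operators of Caffarelli and Soria-Carro [CSC]. For $k=n$ this is the nonlocal Monge–Ampère operator of Caffarelli and Silvestre [CS].

### Previous results

Consider the problem

$$\mathcal Fu=u-\varphi\ \text{ in }\mathbb R^n,\qquad u-\varphi\to0\ \text{ at infinity},\tag{1.1}$$

with $\varphi$ smooth, strictly convex and asymptotic to a cone. It has a unique solution, and $[u]_{C^{1,1}}\le[\varphi]_{C^{1,1}}$. This is [CSC, Theorem 6.1] for $k<n$ and [CS, Theorem 5.9] for $k=n$. To my knowledge no further regularity was known.

In [CS, §6.5] the authors ask whether this solution is more regular than $C^{1,1}$. They also ask how regular a convex solution of $\mathcal F_n^su=1$ in a ball must be.

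Higher regularity is known for different operators, in which the infimum runs only over *linear* images of the fractional kernel [CC, GJ, CGS]. There, a positive right-hand side and semiconcavity force uniform ellipticity. That mechanism fails for $\mathcal F$: a coercive convex function can be constant on a ball, and then $\mathcal Fu>0$ on that ball.

### New results

**Theorem 1.** Let $\varphi$ be strictly convex with bounded second derivatives, and let $\varphi-\phi\to0$ at infinity for some positively 1-homogeneous $\phi$. Let $u$ be the unique convex solution of (1.1).

* **(a)** $u\in C^{2,2s-1}_{\rm loc}(\mathbb R^n)$, and $D_y^2u>0$ everywhere.
* **(b)** If $k=n$, then $u\in C^{3,2s-1}_{\rm loc}(\mathbb R^n)$.
* **(c)** If $k<n$, the exponent in (a) is optimal. There is such a $\varphi$, with $\varphi\in C^\infty$, $\varphi>0$, $D^2\varphi>0$ and $\phi\in C^\infty(\mathbb R^n\setminus\{0\})$, for which $u$ is not $C^{2,\alpha}$ near the origin for any $\alpha>2s-1$.

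In (a) and (b) the Hessian of $\varphi$ may degenerate. Both follow from a local theorem.

**Theorem 2.** Let $u$ be convex and Lipschitz on $\mathbb R^n$, and let $\mathcal Fu=f$ in an open set $\Omega$. Assume:

* **(i)** $u$ is strictly convex in $y$ in $\Omega$;
* **(ii)** $f$ is locally semiconvex.

Then $u\in C^{1,1}_{\rm loc}(\Omega)$. Assume in addition:

* **(iii)** near each point of $\Omega$, the function $Cu-f$ is convex in $y$ for some $C\ge0$.

Then $u\in C^{2,2s-1}_{\rm loc}(\Omega)$ and $D_y^2u>0$ in $\Omega$. If also $k=n$, then $u\in C^{3,2s-1}_{\rm loc}(\Omega)$.

Taking $f\equiv1$ gives interior regularity in the second question of [CS] for strictly convex Lipschitz solutions. We do not treat solutions that fail to be strictly convex, and we do not claim that (b) is optimal.

The main step is the lower bound for $D^2_yu$ in Section 4. It applies a maximum principle in the spirit of Ishii–Lions [IL] to the partial Legendre transform. The Brunn–Minkowski inequality plays the role of the inverse convexity condition of [ALL].

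**Notation.** We write

$$\mathsf d_\xi w=w(\cdot+\xi)-w,\qquad \delta_\xi w=\tfrac12(\mathsf d_\xi w+\mathsf d_{-\xi}w),\qquad q(a)=\min\{|a|,|a|^2\}.$$

The mean over a set $E$ is denoted $\operatorname{avg}_E$. Constants $c,C>0$ may depend on $n,k,s,u,f$ and on the compact set considered, but never on the increments. We use the standard fact that a convex function with $\delta_\xi w\le C|\xi|^{1+\alpha}$, $0<\alpha\le1$, is $C^{1,\alpha}$.

## 2. A mean value formula and the optimal kernels

Let $b_r$ be the volume of a ball of radius $r$ in $\mathbb R^k$. Let $F:\mathbb R^k\to\mathbb R$ be measurable, locally bounded and tend to $+\infty$ at infinity. Put $t_F(r)=\inf\{t:|\{F\le t\}|\ge b_r\}$. By the bathtub principle,

$$I_r[F]:=\min_{|E|=b_r}\operatorname{avg}_EF=\frac k{r^k}\int_0^rt_F(\varrho)\varrho^{k-1}d\varrho=\max_t\Big(t-\frac1{b_r}\int(t-F)_+\Big).\tag{2.1}$$

The maximum is attained at $t=t_F(r)$. The functional $I_r$ is monotone and invariant under translations of $\mathbb R^k$.

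**Lemma 2.1.** Let $F,F_\pm$ be as above, with $F_\pm$ convex. Suppose that
$$F\big(\tfrac{y_++y_-}2\big)\le\tfrac12\big(F_+(y_+)+F_-(y_-)\big)\quad\text{whenever }F_\pm(y_\pm)\le t_{F_\pm}(r).$$
Then $I_r[F]\le\frac12(I_r[F_+]+I_r[F_-])$.

*Proof.* The Brunn–Minkowski inequality gives $t_F\le\frac12(t_{F_+}+t_{F_-})$ on $(0,r]$. Now use (2.1). ∎

On $(0,\infty)\times\mathbb R^{n-k}$ define the measure

$$d\nu=c_{n,s}(n+2s)\,b_r\,r\,(r^2+|z|^2)^{-(n+2s+2)/2}\,dr\,dz.$$

It is even in $z$, satisfies $\nu(\lambda E)=\lambda^{-2s}\nu(E)$, and integrates $q((r,z))$.

Call $g:\mathbb R^n\to[0,\infty)$ *admissible* if it is convex, $g(0)=0$, and $g\to\infty$ at infinity. For such $g$ and fixed $z$, order $\mathbb R^k$ lexicographically by $(g(y,z),|y|)$. Define $r_g(y,z)$ by requiring that the points preceding $y$ have measure $b_{r_g(y,z)}$. Ties are null sets, so $\{r_g(\cdot,z)<r\}$ has measure $b_r$ and is a minimizing set for $I_r[g(\cdot,z)]$. Hence

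$$K_g:=(r_g^2+|z|^2)^{-(n+2s)/2}\in\mathcal K.$$

The next lemma is a form of the rearrangement formula of [CS] and [CSC, §4].

**Lemma 2.2.** For admissible $g$,

$$\mathcal I[g]=c_{n,s}\int gK_g=\int I_r[g(\cdot,z)]\,d\nu.\tag{2.2}$$

If $g_j\to g$ locally uniformly, with $g_j$ convex and $0\le g_j\le Cq$, then $\mathcal I[g_j]\to\mathcal I[g]$.

*Proof.* For $K\in\mathcal K$, the set $E_{r,z}=\{K(\cdot,z)>(r^2+|z|^2)^{-(n+2s)/2}\}$ has measure $b_r$. The layer-cake formula gives
$$c_{n,s}\int gK=\int\operatorname{avg}_{E_{r,z}}g(\cdot,z)\,d\nu\ge\int I_r[g(\cdot,z)]\,d\nu,$$
with equality for $K=K_g$.

By convexity, the $g_j$ are uniformly coercive for large $j$. Thus $I_r[g_j(\cdot,z)]\to I_r[g(\cdot,z)]$. These numbers are bounded by $Cq((r,z))$, so dominated convergence applies. ∎

For a positive definite matrix $A$, let $Q_A(a)=\frac12a\cdot Aa$ and $K_A=K_{Q_A}$. Completing the square in $y$ gives

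$$r_{Q_A}(y,z)^2=2(\det A_{yy})^{-1/k}\big(Q_A(y,z)-\min Q_A(\cdot,z)\big).\tag{2.3}$$

So $K_A(a)=|Ta|^{-n-2s}$ for a linear map $T$ of determinant one.

**Lemma 2.3.** Let $g$ be admissible. The following hold with constants depending only on $n,s,\Lambda$.

1. If $g\le\Lambda|\cdot|$, then $K_g\le(\Lambda/g)^{n+2s}$.
2. If $\Lambda^{-1}q\le g\le\Lambda q$, then $c|a|^{-n-2s}\le K_g(a)\le C|a|^{-n-2s}$.
3. Let $g$ be as in (2) and $\Lambda^{-1}\le A\le\Lambda$. If $|g-Q_A|\le\varepsilon|a|^2$ on $B_{C|a|}$, then $|K_g(a)-K_A(a)|\le C\varepsilon|a|^{-n-2s}$.
4. Let $k=n$, and let $g,g'$ both be as in (2). If $|g-g'|\le\varepsilon q(a)$ on $B_{C|a|}$, then $|K_g(a)-K_{g'}(a)|\le C\varepsilon|a|^{-n-2s}$.

*Proof.* For $a=(y,z)$ we have

$$|\{g(\cdot,z)<g(a)\}|\le b_{r_g(a)}\le|\{g(\cdot,z)\le g(a)\}|.\tag{2.4}$$

Put $a^*=(r_g(a)^2+|z|^2)^{1/2}$, and let $\psi$ be continuous and increasing. By (2.4), $g\le\psi(|\cdot|)$ implies $g(a)\le\psi(a^*)$, and $g\ge\psi(|\cdot|)$ implies $g(a)\ge\psi(a^*)$. This proves (1) and (2).

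By (2), we may assume in (3) and (4) that $\varepsilon$ is small. The sublevel sets below then lie in $B_{C|a|}$.

In (3), both sets in (2.4) lie between the two ellipsoids $\{Q_A(\cdot,z)\le Q_A(a)\pm3\varepsilon|a|^2\}$, the smaller of which may be empty. By (2.3), $|r_g(a)^2-r_{Q_A}(a)^2|\le C\varepsilon|a|^2$, and (3) follows.

In (4), the set $\{g'\le g'(a)\}$ lies between the sets $\{g\le(1\pm C\varepsilon)g(a)\}$. By convexity it therefore lies between the dilates $(1\pm C\varepsilon)\{g\le g(a)\}$, and (4) follows. ∎

### A reduction

Let $H(z)=\sqrt{1+|z|^2}$. The integral $\int K(y,z)\,dy$ is the same for all $K\in\mathcal K$. Hence $\mathcal F(u+H)=\mathcal Fu+\Delta^sH$, where $\Delta^sH$ is a smooth function of $z$. Replacing $u$ by $u+H$ changes neither the hypotheses nor the conclusions of Theorem 2.

So in Sections 3–6 we assume that $u$ is strictly convex in $\Omega$ and that $u-H$ is convex. By compactness, for $x$ in a compact subset of $\Omega$, $P\in\partial u(x)$ and $d>0$,

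$$u_{x,P}(a)\ge c(d)|a|\qquad\text{for }|a|\ge d.\tag{2.5}$$

## 3. The interior $C^{1,1}$ estimate

Assume (i) and (ii). Fix a small $\xi\ne0$ and put $W=\delta_\xi u/|\xi|^2$. Let $L$ be the Lipschitz constant of $u$. The integral of $W$ over any line parallel to $\xi$ is at most $L$. Thus

$$0\le W\le L/|\xi|,\qquad\int_{B_R(x)}W\le CR^{n-1}\quad\text{for all }x,R.\tag{3.1}$$

Take $\bar x\in\Omega$ and $\bar P\in\partial u(\bar x)$, and put $G=u_{\bar x,\bar P}(\cdot-\bar x)$.

**Claim.** Let $\lambda>0$ and let $S\ni\bar x$ be closed. Suppose that $W-\lambda G$ attains its maximum over $S$ at an interior point $x_1$, lying in a fixed compact subset of $\Omega$. Then for some $P\in\partial u(x_1)$, with $K=K_{u_{x_1,P}}$,

$$W(\bar x)^{1+2s/n}\le C\Big(1+\lambda+\int_{S^c}W(x)K(x-x_1)\,dx\Big).\tag{3.2}$$

*Proof.* Choose $P_\pm\in\partial u(x_1\pm\xi)$ with $\mathcal I[u_{x_1\pm\xi,P_\pm}]\ge f(x_1\pm\xi)-|\xi|^2$. Define $P$ and $D$ by
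$$(1+\lambda|\xi|^2)P=\tfrac12(P_++P_-)+\lambda|\xi|^2\bar P,\qquad D(a)=(W-\lambda G)(x_1)-(W-\lambda G)(x_1+a).$$
Then

$$(1+\lambda|\xi|^2)u_{x_1,P}=\tfrac12(u_{x_1+\xi,P_+}+u_{x_1-\xi,P_-})+|\xi|^2D.$$

The right side is nonnegative near $0$, so $P\in\partial u(x_1)$. Integrate against $K$ and use $\delta_\xi f\ge-C|\xi|^2$. This gives $\int DK\le C(1+\lambda)$.

Put $\mu=W(\bar x)$, which we may assume to be large. Then $D(\cdot-x_1)\ge(\mu-W)_+-W\mathbf 1_{S^c}$.

For $r\le1$, the set $\{K>r^{-n-2s}\}$ has measure $|B_r|$. It lies in a fixed ball, by Lemma 2.3(1) and (2.5). By (3.1), the part of it where $W(x_1+\cdot)>\mu/2$ has measure at most $C/\mu$. Choosing $r$ with $|B_r|=2C/\mu$, we get
$$\int(\mu-W(x_1+a))_+K(a)\,da\ge c\mu r^{-2s}=c\mu^{1+2s/n}.$$
This proves (3.2). ∎

**First application.** Take $S=\mathbb R^n$ and $\lambda=C_1/|\xi|$. Then $G(x_1)\le L/C_1$, so $x_1$ is close to $\bar x$ if $C_1$ is large. The claim gives $W\le C|\xi|^{-n/(n+2s)}$ locally in $\Omega$. Hence $u\in C^{1,\alpha_0}_{\rm loc}(\Omega)$ with $\alpha_0=2s/(n+2s)$.

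Optimizing in $a$ the inequality $0\le G(x)+\nabla G(x)\cdot a+C|a|^{1+\alpha_0}$, we obtain locally in $\Omega$

$$|\nabla G|\le CG^\beta,\qquad\beta=\alpha_0/(1+\alpha_0).\tag{3.3}$$

**Second application.** Let $B\subset\Omega$ be a closed ball with center $x_0$. Put
$$\Omega_\rho=\{x\in B:|\nabla u(x)-\nabla u(x_0)|\le\rho\},\qquad m(\rho)=\max_{\Omega_\rho}W.$$
By strict convexity, $\Omega_{\rho_0}\subset\frac12B$ for some $\rho_0\in(0,1)$.

Let $\rho<\rho'\le\rho_0$ and $\bar x\in\Omega_\rho$. With small constants $c_1,c_2$, set

$$t=c_1(\rho'-\rho)^{1/\beta},\quad S=\{G\le t\},\quad\varepsilon=c_2t^{1/\beta},\quad\lambda=(1+m(\rho'))/\varepsilon.$$

By (2.5) and (3.3), $S\subset\Omega_{\rho'}$. So the maximum point $x_1$ satisfies $G(x_1)\le\varepsilon<t$.

For $x\notin S$, (2.5) gives $G(x)\ge ct(1+|x-x_1|)$. Therefore, for $c_2$ small,
$$u_{x_1}(x-x_1)\ge G(x)-\varepsilon-C\varepsilon^\beta|x-x_1|\ge\tfrac c2t(1+|x-x_1|).$$
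By Lemma 2.3(1) and (3.1), the integral in (3.2) is at most $Ct^{-n-2s}$.

Now (3.2) and Young's inequality give $m(\rho)\le\frac12m(\rho')+C(\rho'-\rho)^{-N}$, with $N=N(n,s)$. The standard iteration lemma [G, Lemma 6.1] yields $m(\rho_0/2)\le C$, independently of $\xi$. Thus $u\in C^{1,1}_{\rm loc}(\Omega)$.

## 4. Uniform convexity

From now on assume (iii) as well.

**Proposition 4.1.** Locally in $\Omega$, $D^2u\ge c>0$ almost everywhere.

### 4.1 The partial Legendre transform

We work near $0\in\Omega$ and normalize $u(0)=0$, $\nabla u(0)=0$. Then $u\ge c_0|x|-C$. Fix a ball $B\Subset\Omega$ centered at $0$ on which (iii) holds. On $B$ the function $f$ is Lipschitz. Moreover $u_x(a)\le\frac M2|a|^2$ for some $M$, all $x\in B$ and all $a\in\mathbb R^n$.

For $|p|\le c_0/2$ put

$$v(p,z)=\max_y\,(p\cdot y-u(y,z)),\qquad v_r(p,z)=-I_r[\,y\mapsto u(y,z)-p\cdot y\,].$$

The minimizing sets for $v_r$ lie in $\{|y|\le C(1+r+|z|)\}$. So $v_r$ is Lipschitz in $p$, with constant $C(1+r+|z|)$.

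Fix $\rho\in(0,1)$ small. On $\bar B_{5\rho}$ in $(p,z)$-space, the maximizer $Y(p,z)$ in the definition of $v$ is unique and continuous, and $(Y,z)\in\frac12B$. There $v$ is $C^1$, with $\nabla_pv=Y$ and $\nabla_zv=-\nabla_zu(Y,z)$. By (2.2), the equation reads

$$f(Y(p,z_1),z_1)=\int\big[v(p,z_1)+\nabla_zv(p,z_1)\cdot z-v_r(p,z_1+z)\big]\,d\nu(r,z).\tag{4.1}$$

In this section $\delta_h$ acts in the variable $p$. Fix $\varepsilon>0$ with $(5k+7)\varepsilon<2s-1$. We shall prove that, for $N$ large,

$$\delta_hv\le\mu(|h|)\quad\text{on }B_\rho,\ \text{ for all }|h|\le\rho.\tag{4.2}$$

We do this first for $\mu(t)=Nt^{2-\varepsilon}$. Then, with a smaller $\rho$, we do it for $\mu(t)=N(t^2-t^{2+\varepsilon})$.

### 4.2 The part common to both cases

Suppose that (4.2) fails at some $(\bar p,\bar z)\in B_\rho$. Put $\eta(p,z)=|p-\bar p|^2+|z-\bar z|^2$. Then

$$m=\max\big\{\delta_hv(p,z)-\mu(|h|)-|h|\eta(p,z):(p,z)\in\bar B_{2\rho},\ |h|\le\rho\big\}>0.$$

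Let the maximum be attained at $(p_1,z_1,h)$; necessarily $h\neq0$. Put
$$\tau=\delta_hv(p_1,z_1),\qquad\sigma=\tau/|h|.$$

We derive a contradiction as $N\to\infty$. All constants below are independent of $N$. Since $\mu(|h|)\le\tau\le C|h|$, we have $h\to0$. Since $v\in C^1$, also $\sigma\to0$. Finally $\eta(p_1,z_1)\le\sigma$, so $(p_1,z_1)\in B_{3\rho/2}$ for large $N$. Hence

$$\nabla\delta_hv(p_1,z_1)=|h|\nabla\eta(p_1,z_1).\tag{4.3}$$

Put $b=2|h|(p_1-\bar p)$ and

$$\tau_z=m+\mu(|h|)+|h|\eta(p_1,z_1+z)=\tau+|h|\big(\nabla_z\eta(p_1,z_1)\cdot z+|z|^2\big).$$

Let $\mathcal R=\{r^2+|z|^2\le\rho_1^2\}$, where the small constant $\rho_1$ is fixed below. On $\mathcal R$ define

$$\Gamma(r,z)=\tau_z-\delta_hv_r(p_1,z_1+z)+M^2|h|r^2.$$

**Upper bound.** We claim that

$$\int_{\mathcal R}\Gamma\,d\nu\le C|h|.\tag{4.4}$$

Let $Y_\pm=Y(p_1\pm h,z_1)$. By (4.3), their midpoint is $\bar Y=Y(p_1,z_1)+b$. Omit the variable $z_1$. By (iii) and the convexity of $u$,

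$$\tfrac{f(Y_+)+f(Y_-)}2-f(\bar Y)\le C\Big(\tfrac{u(Y_+)+u(Y_-)}2-u(\bar Y)\Big)\le C\,h\cdot(Y_+-Y_-)\le C|h|.$$

Also $|f(\bar Y)-f(Y(p_1))|\le C|h|$. So $\delta_h$ of the left side of (4.1), at $p_1$, is at most $C|h|$.

By (4.3), $\delta_h$ of the integrand in (4.1) equals $\tau_z-|h||z|^2-\delta_hv_r$. Outside $\mathcal R$ its absolute value is at most $C|h|(1+r+|z|)$, which is $\nu$-integrable there because $2s>1$. This proves (4.4).

**Lower bound.** Fix $(r,z)\in\mathcal R$ and put $z'=z_1+z$. Define

$$F(y)=u(y,z')-p_1\cdot y,\quad F_\pm=F\mp h\cdot y,\quad G=F-\min F,\quad y_0=Y(p_1,z').$$

The defect

$$\begin{aligned}D(p)&=m+\mu(|h|)+|h|\eta(p,z')-\delta_hv(p,z')\\&=\tau_z+b\cdot(p-p_1)+|h||p-p_1|^2-\delta_hv(p,z')\end{aligned}$$

is nonnegative whenever $(p,z')\in\bar B_{2\rho}$.

Choose $d>0$ and then $\rho_1$ so small that, for large $N$:

* if $|y-y_0|\le d$, then $(y,z')\in B$ and $(\nabla_yu(y,z'),z')\in B_{2\rho}$;
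* $|b|\le d/2$, and the sets $\{F_\pm\le t_{F_\pm}(r)\}$ lie within distance $d/2$ of $y_0$.

The second requirement can be met by (2.5), because $t_{F_\pm}(r)\le\min F_\pm+Mr^2/2$.

Take points $y_\pm$ in these two sets. Put $y=\frac12(y_++y_-)-b$ and $p=\nabla_yu(y,z')$. By the definition of $v$,
$$F_\pm(y_\pm)\ge(p-p_1)\cdot y_\pm-v(p\pm h,z'),\qquad F(y)=(p-p_1)\cdot y-v(p,z').$$
Therefore

$$\tfrac12\big(F_+(y_+)+F_-(y_-)\big)\ge F(y)-\tau_z-|h||p-p_1|^2+D(p).$$

Since $G\ge0$, we have $|p-p_1|^2=|\nabla G(y)|^2\le2MG(y)$. Set
$$G'=(1-2M|h|)G,\qquad\tilde D(y)=D(\nabla_yu(y,z'))\,\mathbf 1_{\{|y-y_0|\le d\}}\ge0.$$
Lemma 2.1 and translation invariance give

$$-\delta_hv_r(p_1,z')=\tfrac12(I_r[F_+]+I_r[F_-])-I_r[F]\ge-\tau_z+I_r[G'+\tilde D]-I_r[G].$$

Also $I_r[G]-I_r[G']=2M|h|I_r[G]\le M^2|h|r^2$. Using the last formula in (2.1), we conclude that

$$\Gamma(r,z)\ge I_r[G'+\tilde D]-I_r[G']\ge\frac1{b_r}\int\min\big\{\tilde D,\,(t_{G'}(r)-G')_+\big\}\,dy\ge0.\tag{4.5}$$

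To contradict (4.4), it remains to find a part of $\mathcal R$ on which $\Gamma$ is large.

### 4.3 The case $\mu(t)=Nt^\beta$ with $\beta=2-\varepsilon$

Let $\Theta$ be a large constant. Consider the region
$$\Theta\sigma\le r\le2\Theta\sigma,\qquad|z|\le\Theta\sigma.$$
Since $|\nabla\eta(p_1,z_1)|\le2\sqrt\sigma$, we have $\tau/2\le\tau_z\le2\tau$ there for large $N$.

Put $t=t_G(r)\le1$ and $\lambda=\max\{1,(t/4\tau)^{1/\beta}\}$. Since $\tau\ge N|h|^\beta$, we have $\lambda|h|\le\rho$ for large $N$. For $|h'|=\lambda|h|$, convexity and the definition of $m$ give

$$v(p_1+h',z')-v(p_1,z')-y_0\cdot h'\le2\delta_{h'}v(p_1,z')\le2\lambda^\beta\tau_z\le4\lambda^\beta\tau.$$

By the definition of $v$, it follows that

$$\lambda|h||y-y_0|\le G(y)+4\lambda^\beta\tau\qquad\text{for all }y\in\mathbb R^k.\tag{4.6}$$

The set $\{G\le t\}$ has measure $b_r$, so (4.6) gives $\Theta\sigma\le r\le8\lambda^{\beta-1}\sigma$. Thus $\lambda$ is large when $\Theta$ is large. In particular $t=4\lambda^\beta\tau$, and $\ell(y)=h\cdot(y-y_0)$ satisfies $|\ell|\le(G+t)/\lambda$.

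Use this value of $t$ in the last formula of (2.1):

$$\delta_hv_r(p_1,z')=I_r[G]-\tfrac12\big(I_r[G+\ell]+I_r[G-\ell]\big)\le\frac1{2b_r}\int(|\ell|-|t-G|)_+\,dy.$$

The integrand vanishes outside $\{t/\kappa<G<\kappa t\}$, where $\kappa=\frac{\lambda+1}{\lambda-1}$. On that set it is at most $Ct/\lambda$. By convexity, that set has measure at most $(\kappa^k-\kappa^{-k})b_r\le Cb_r/\lambda$. Hence
$$\delta_hv_r(p_1,z')\le Ct\lambda^{-2}=4C\lambda^{-\varepsilon}\tau\le\tau/4,$$
once $\Theta$ is fixed large enough.

So $\Gamma\ge\tau/4$ on a set of $\nu$-measure $c\sigma^{-2s}$. By (4.4) and (4.5), $c|h|\sigma^{1-2s}\le C|h|$. This is impossible as $\sigma\to0$, and the first case of (4.2) follows.

Consequently $Y$ is $C^{1-\varepsilon}$ in $p$ near the origin, uniformly in $z$. Decrease $\rho$ so that this holds on $B_{5\rho}$.

### 4.4 The case $\mu(t)=N(t^2-t^{2+\varepsilon})$

Put $R=|h|^{1-3\varepsilon}$ and consider the region $R\le r\le2R$, $|z|\le R$. We have the identity
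$$\delta_{2h}v(p)=\delta_hv(p+h)+2\delta_hv(p)+\delta_hv(p-h).$$
Together with the definition of $m$, it gives

$$D(p_1+h)+2D(p_1)+D(p_1-h)\ge4\mu(|h|)-\mu(2|h|)\ge4|h|^{2+\varepsilon}$$

for large $N$. So $D(p_*)\ge|h|^{2+\varepsilon}$ for some $p_*\in\{p_1,p_1\pm h\}$.

By §4.3, $|\nabla D|\le C|h|^{1-\varepsilon}$, and $y_*=Y(p_*,z')$ satisfies $|y_*-y_0|\le C|h|^{1-\varepsilon}$. The map $\nabla_yu$ is Lipschitz. Hence, on the ball of center $y_*$ and radius $c|h|^{1+2\varepsilon}$,

$$\tilde D\ge\tfrac12|h|^{2+\varepsilon},\qquad G'\le C|h|^{2-2\varepsilon}.$$

Section 4.3 also gives $G(y)\ge|h||y-y_0|-C|h|^{2-\varepsilon}$, by the argument used for (4.6). Thus $t_{G'}(r)\ge\frac12|h|^{2-3\varepsilon}$ for small $h$.

Now (4.5) yields $\Gamma\ge c|h|^{2+\varepsilon+5k\varepsilon}$ on a set of $\nu$-measure $cR^{-2s}$. By (4.4),
$$c|h|^{2-2s+(5k+7)\varepsilon}\le C|h|.$$
By the choice of $\varepsilon$, this is impossible as $h\to0$. The second case of (4.2) follows.

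Thus $Y$ is Lipschitz in $p$, which means that $D_y^2u\ge c$ near $0$. For $e=(e_y,e_z)$ we have $(e\cdot D^2u\,e)^{1/2}\ge c|e_y|-C|e_z|$. Since $u-H$ is convex, also $e\cdot D^2u\,e\ge c|e_z|^2$. These two bounds prove Proposition 4.1. ∎

## 5. Hölder continuity of the Hessian

Keep the normalization at $0$, and fix $B_{4R}\Subset\Omega$. For some $\Lambda$ we have $\Lambda^{-1}\le D^2u\le\Lambda$ in $B_{4R}$, and $\Lambda^{-1}q\le u_x\le\Lambda q$ for $x\in B_{3R}$. So $K_x:=K_{u_x}$ is comparable to $|a|^{-n-2s}$ for these $x$. Put

$$\mathcal Lw(x)=c_{n,s}\int w_xK_x,\qquad\mathcal L_Aw(x)=c_{n,s}\int w_xK_A.$$

After a linear change of variables, $\mathcal L_A$ is $\Delta^s$. The optimality of $K_x$ and $K_{x+\xi}$ gives

$$c_{n,s}\int(\mathsf d_\xi u)_xK_{x+\xi}\ \le\ \mathsf d_\xi f(x)\ \le\ c_{n,s}\int(\mathsf d_\xi u)_xK_x.\tag{5.1}$$

Let $U=\chi u$, where $\chi\in C_c^\infty(B_{4R})$ equals $1$ on $B_{3R}$. For $x\in B_{2R}$ and small $\xi$, replacing $u$ by $U$ changes the integrals in (5.1) by $O(|\xi|)$. By (3.1), it changes $\mathcal L\delta_\xi u(x)$ by $O(|\xi|^2)$. Hence

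$$\mathcal L\,\mathsf d_\xi U\ge-C|\xi|,\qquad\mathcal L\,\delta_\xi U\ge-C|\xi|^2\qquad\text{in }B_{2R}.\tag{5.2}$$

The following weak Harnack inequality uses the standard bump function argument (cf. [Si, FR]).

**Lemma 5.1.** Let $\mathcal L$ have kernels comparable to $|a|^{-n-2s}$. Let $w\in C^{1,1}_{\rm loc}(\mathbb R^n)$ grow at most like $|x|^\gamma$, with $\gamma<2s$. If $\mathcal Lw\ge-C_0$ in $B_{2r}$ and $w\le S$ in $B_{4r}$, then

$$\operatorname{avg}_{B_{4r}}(S-w)\le C\Big(S-\sup_{B_r}w+C_0r^{2s}+\int_{|a|>4}\frac{(w(ra)-S)_+}{|a|^{n+2s}}\,da\Big).$$

Here $C$ depends only on $n$, $s$ and the kernel bounds.

*Proof.* Scale to $r=1$. Take $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$, and take any $\lambda>S-\sup_{B_1}w$. The maximum of $w+\lambda\psi$ over $\bar B_4$ exceeds $S$. So it is attained at some $x\in B_2$, where the gradient vanishes. Thus
$$-C_0-C\lambda\le\mathcal L(w+\lambda\psi)(x)\le-c\int_{B_4}(S-w-\lambda)+C\int_{|a|>4}\frac{(w-S)_+}{|a|^{n+2s}}.\qquad∎$$

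**Proposition 5.2.** $u\in C^{2,\alpha}_{\rm loc}(\Omega)$ for every $0<\alpha<2s-1$.

*Proof.* We show that $u$ is close to a quadratic at small scales, and then use a small perturbation argument in the spirit of [Sa]. Fix $\gamma\in(1+\alpha,2s)$ and define

$$E(x,r)=\inf_\Pi\ \sup_{a\in\mathbb R^n}\frac{|\nabla(U-\Pi)(x+ra)|}{r(1+|a|)^\gamma},$$

where $\Pi$ ranges over polynomials of degree at most two.

*Step 1: $E(0,r)\to0$ as $r\to0$.* Let $S(r)=\operatorname{ess\,sup}_{B_r}\partial_{ee}U$ for a unit vector $e$. Apply Lemma 5.1 to $2t^{-2}\delta_{te}U$ with $S=S(5r)$, and let $t\to0$. This gives

$$\operatorname{avg}_{B_{4r}}(S(5r)-\partial_{ee}U)\le C\Big(S(5r)-S(r)+r^{2s}+\int_{|a|>4}\frac{S(r|a|)-S(0^+)}{|a|^{n+2s}}\,da\Big).$$

The right side tends to $0$ with $r$. So $D^2U(r\,\cdot)$ converges in $L^1_{\rm loc}$ to a constant matrix. The maps $\nabla U(r\,\cdot)/r$ are uniformly Lipschitz and $\gamma>1$, so $E(0,r)\to0$.

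*Step 2: there are $\theta,\varepsilon_0\in(0,1)$ such that, for $x\in B_R$,*

$$E(x,r)\le\varepsilon\le\varepsilon_0\ \text{ and }\ r^{2s-1}\le\varepsilon_0\varepsilon\quad\Longrightarrow\quad E(x,\theta r)\le\theta^\alpha\varepsilon.\tag{5.3}$$

Fix $\theta$, to be chosen below. If no $\varepsilon_0$ works, there are counterexamples $x_j,r_j,\varepsilon_j$ with $\varepsilon_j\to0$ and $r_j^{2s-1}/\varepsilon_j\to0$. Choose polynomials $\Pi_j$ such that

$$U_j=\frac{(U-\Pi_j)(x_j+r_j\,\cdot)}{\varepsilon_jr_j^2}\quad\text{satisfies}\quad U_j(0)=0,\quad|\nabla U_j(a)|\le2(1+|a|)^\gamma.$$

For bounded $a,b$ we have $r_j^{-2}u_{x_j+r_jb}(r_ja)=\frac12a\cdot D^2\Pi_ja+O(\varepsilon_j)$. So along a subsequence $D^2\Pi_j\to A$, with $\Lambda^{-1}\le A\le\Lambda$. By Lemma 2.3(3), the rescaled kernels $r_j^{n+2s}K_{x_j+r_jb}(r_ja)$ converge to $K_A(a)$, locally uniformly in $b$ and in $a\ne0$.

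By (5.2), the difference quotients of $U_j$ are subsolutions for the rescaled operators, on balls exhausting $\mathbb R^n$. Their right side is $-Cr_j^{2s-1}/\varepsilon_j\to0$. Both $\partial_eU_j$ and $-\partial_eU_j$ are uniform limits of such quotients, so both satisfy the conclusion of Lemma 5.1.

Let $\omega(r)=\operatorname{osc}_{B_r(b)}\partial_eU_j$. Adding the two inequalities gives

$$\omega(r)\le C\sum_{i\ge1}4^{-2si}\big(\omega(4^ir)-\omega(r)\big)+Cr^{2s},\qquad r\le1.$$

By the growth bound, the terms $\omega(4^ir)$ with $4^ir\ge1$ contribute at most $C_br^{2s}$. Choose $\beta\in(0,1)$ with $C\sum_i4^{-2si}(4^{i\beta}-1)\le\frac12$. Induction on $l$ then gives $\omega(4^{-l})\le C_b'4^{-l\beta}$. The constant is independent of $j$ and locally bounded in $b$.

Hence a subsequence of $U_j$ converges in $C^1_{\rm loc}$ to some $U_\infty$. Suppose a $C^2$ function touches $\pm\partial_eU_\infty$ strictly from above at a point. Up to additive constants, it then touches suitable difference quotients of $U_j$ from above at nearby points. Dominated convergence therefore shows that $\mathcal L_A\partial_eU_\infty=0$ in $\mathbb R^n$ in the viscosity sense.

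An entire $s$-harmonic function with growth of order $\gamma<2s$ is affine [F, FR]. So $U_\infty$ is a polynomial of degree at most two, with $|\nabla U_\infty(a)|\le C(1+|a|)$. Therefore

$$\frac{E(x_j,\theta r_j)}{\varepsilon_j}\le\sup_a\frac{|\nabla(U_j-U_\infty)(\theta a)|}{\theta(1+|a|)^\gamma}\le o(1)+C\theta^{\gamma-1}.$$

The two terms come from $|\theta a|\le1$ and $|\theta a|\ge1$, and $C$ does not depend on $\theta$. If $\theta$ is chosen with $C\theta^{\gamma-1}<\theta^\alpha$, this is a contradiction.

*Step 3.* For $|x|\le r$ we have $E(x,r)\le2^\gamma E(0,r)$. By Step 1, for a small fixed $r$ we can iterate (5.3) at every $x\in B_r$. This gives $E(x,\varrho)\le C\varrho^\alpha$ for $\varrho\le r$. By Campanato's criterion, $u$ is $C^{2,\alpha}$ near $0$, which was an arbitrary point of $\Omega$. ∎

## 6. The endpoint exponents

In this section $x_0\in B_R$, $A=D^2u(x_0)$, $x\in B_{2R}$, and $\xi$ is small. Whenever $u\in C^{2,\alpha}_{\rm loc}(\Omega)$ with $0<\alpha\le1$, Lemma 2.3 gives

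$$|K_{x'}(a)-K_A(a)|\le C\min\{1,|x'-x_0|^\alpha+|a|^\alpha\}\,|a|^{-n-2s},\qquad x'\in B_{3R}.\tag{6.1}$$

**Lemma 6.1.** Let $\mathsf D_\xi$ denote either $\mathsf d_\xi$ or $\delta_\xi$. Let $0<\sigma\le2$ with $\sigma+2s\notin\mathbb N$. Suppose that, for all $x_0,x,\xi$ as above,

$$|\mathcal L_A\mathsf D_\xi U(x)|\le C|\xi|^\sigma(1+|x-x_0|/|\xi|)^2.\tag{6.2}$$

Then $U\in C^{\sigma+2s}(B_R)$.

*Proof.* Since $\mathcal L_AU$ is bounded and $\sigma\le2$, inequality (6.2) also holds for $x\notin B_{2R}$.

Let $\psi$ be a Schwartz function whose Fourier transform is supported in $\{\frac12\le|\zeta|\le2\}$, and put $\psi_r=r^{-n}\psi(\cdot/r)$. On this annulus the symbol of $\mathcal L_A$ is smooth and nonzero. The symbols of $\mathsf D_{e_1},\dots,\mathsf D_{e_n}$ have no common zero there. Hence there are functions $\psi^l$, bounded in the Schwartz class uniformly in $A$, such that

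$$\psi_r*U=r^{2s}\sum_{l=1}^n\psi^l_r*\mathcal L_A\mathsf D_{re_l}U.$$

Evaluating at $x_0$ gives $|\psi_r*U|\le Cr^{\sigma+2s}$ on $B_R$. The same argument applies to the derivatives of $\psi$, so $|D^j(\psi_r*U)|\le C_jr^{\sigma+2s-j}$ on $B_R$. Summing the Littlewood–Paley decomposition of $U$ proves the lemma. ∎

**Proof that $u\in C^{2,2s-1}_{\rm loc}$.** Fix $\alpha$ with $\frac{2s-1}2<\alpha<2s-1$. By Proposition 5.2,

$$|(\mathsf d_\xi U)_x(a)|\le C\min\{|\xi|^\alpha|a|^2,\ |\xi||a|^{1+\alpha},\ |\xi||a|\}.$$

Recall that $f$ is locally Lipschitz. By (5.1) and (6.1),

$$\begin{aligned}|\mathcal L_A\mathsf d_\xi U(x)|&\le C|\xi|+C\int|(\mathsf d_\xi U)_x|\big(|K_x-K_A|+|K_{x+\xi}-K_A|\big)\\&\le C|\xi|+C(|x-x_0|+|\xi|)^\alpha|\xi|^{2+\alpha-2s}.\end{aligned}$$

Here we used $1+\alpha<2s<1+2\alpha$. Since $2+2\alpha-2s>1$, (6.2) holds with $\sigma=1$. Thus $u\in C^{2,2s-1}(B_R)$.

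**The case $k=n$.** Now (ii), (iii) and Section 3 give $f\in C^{1,1}_{\rm loc}$. Suppose that $u\in C^{2,\alpha}_{\rm loc}$ with $2s-1\le\alpha\le1$. Put
$$e(a)=\min\{|\xi|^\alpha,|\xi||a|^{\alpha-1}\}\ \text{ for }|a|\le1,\qquad e(a)=|\xi|\ \text{ for }|a|>1.$$
Then $|u_{x+\xi}-u_x|\le Ce\,q$. By Lemma 2.3(4), $|K_{x+\xi}-K_x|\le Ce\,|a|^{-n-2s}$.

Apply (5.1) with $\xi$ and with $-\xi$, and average. This gives

$$|\mathcal L\delta_\xi U(x)|\le C|\xi|^2+C\int e(a)^2q(a)|a|^{-n-2s}\,da.$$

To estimate $(\mathcal L-\mathcal L_A)\delta_\xi U(x)$, use (6.1) together with
$$|(\delta_\xi U)_x(a)|\le C\min\{|\xi|^\alpha|a|^2,|\xi|^{1+\alpha}|a|\}.$$
Split both integrals at $|a|=|\xi|$ and $|a|=1$. Since $2+2\alpha-2s\ge1+\alpha$, we obtain

$$|\mathcal L_A\delta_\xi U(x)|\le C|\xi|^{1+\alpha}\Big(1+\frac{|x-x_0|^\alpha}{|\xi|^\alpha}+\int_{|\xi|}^1t^{\alpha-2s}\,dt\Big).$$

So (6.2) holds for every $\sigma<1+\alpha$, and for $\sigma=2$ when $\alpha=1$.

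Each application of Lemma 6.1 therefore raises the regularity by any amount less than $2s-1$. After finitely many steps $u\in C^{2,1}_{\rm loc}$. One more step gives $u\in C^{3,2s-1}_{\rm loc}$. This completes the proof of Theorem 2. ∎

## 7. The global problem

**Proof of Theorem 1(a) and (b).** The solution $u$ is convex with linear growth, hence Lipschitz. The function $f=u-\varphi$ satisfies (ii) and (iii).

Suppose that $u$ were affine on an open segment parallel to $\mathbb R^k$. Then $\partial u$ would be the same at all points of the segment. The corresponding functions $u_{x,P}$ would differ by translations in $y$, which preserve $\mathcal K$. So $\mathcal Fu$ would be constant on the segment, and $\varphi=u-\mathcal Fu$ would be affine there. This contradicts strict convexity. Hence (i) holds and Theorem 2 applies. ∎

This argument covers every convex Lipschitz solution of $\mathcal Fu=u-\varphi$ with $\varphi\in C^{1,1}_{\rm loc}$ strictly convex, whatever its behavior at infinity.

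**Existence and uniqueness.** For completeness we prove these under the exact hypotheses of Theorem 1, following the Perron scheme of [CS, CSC]. The supersolution step is handled differently, because for $k<n$ the function $\mathcal Fu$ need not be constant where $u$ is affine.

*Barrier.* Let $D^2\varphi\le M$. The cone $\phi$ is convex, and $\varphi>\phi$ by strict convexity along rays. For $e\neq0$, the directional derivative
$$\phi'(e;\cdot)=\lim_{t\to\infty}\big(\varphi(te+\cdot)-\varphi(te)\big)$$
is 1-homogeneous and $C^{1,1}$, hence linear. So $\phi$ is $C^1$ away from $0$. Consequently $0\le\varphi_x(a)\le2\delta_a\varphi(x)\to0$ as $|x|\to\infty$.

Let $\bar\varphi=(1-\Delta^s)^{-1}\varphi$. The resolvent kernel is an even probability density with finite first moment. Therefore $\bar\varphi-\varphi\to0$ at infinity, and $\Delta^s\bar\varphi=\bar\varphi-\varphi$.

*The Perron function.* Let $\mathcal S$ be the set of convex $w$ such that $w-\varphi$ is bounded above and $\mathcal Fw\ge w-\varphi$. It contains $\varphi$. Evaluating the inequality at a maximum of $w-\bar\varphi-\varepsilon\sqrt{1+|x|^2}$ and letting $\varepsilon\to0$ shows that $w\le\bar\varphi$.

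If $w_1,w_2\in\mathcal S$, then the monotonicity and concavity of $\mathcal I$ show that $\mathcal S$ also contains
$$\max\{w_1,w_2\}\quad\text{and}\quad\tfrac12\big(w_1(\cdot+\xi)+w_2(\cdot-\xi)\big)-\tfrac M2|\xi|^2.$$
So $u=\sup\mathcal S$ is convex, $\varphi\le u\le\bar\varphi$, and $D^2u\le M$.

Let $\ell$ be the tangent plane of $u$ at $x$, with slope $P$. Then $P\cdot x'\le\phi(x')$ for all $x'$, and so $\ell(0)>0$. Since $u\ge\ell$ and $u-\phi\to0$, we must have $P\cdot e<\phi(e)$ for all unit vectors $e$. Thus $u_x$ is admissible. By Lemma 2.2, $\mathcal Fu$ is continuous.

*Subsolution.* Take $w_j\in\mathcal S$ increasing to $u$ locally uniformly. Let $x_j$ maximize $w_j-\ell-M|\cdot-x|^2$. Then $x_j\to x$, $(w_j)_{x_j}\le Cq$, and $(w_j)_{x_j}\to u_x$. By Lemma 2.2, $\mathcal Fu(x)\ge(u-\varphi)(x)$.

*Supersolution.* Suppose first that $\{u=\ell\}=\{x\}$. If $\mathcal Fu(x)>(u-\varphi)(x)$, then Lemma 2.2 gives $\max\{u,\ell+\varepsilon\}\in\mathcal S$ for small $\varepsilon$, which is impossible. So the equation holds at the exposed points of the epigraph.

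By Straszewicz's theorem [R, Theorem 18.6], extreme points are limits of exposed points. Hence the equation holds at the extreme points of each compact convex set $\{u=\ell\}$. On such a set $\mathcal Fu$ is convex, by Lemma 2.1 and (2.2). So $\mathcal Fu-u+\varphi$ is convex there, and therefore nonpositive. Thus $u$ solves (1.1).

*Uniqueness.* Any convex solution $u'$ lies in $\mathcal S$, so $u'\le u$. At a positive maximum of $u-u'$ we would have $\mathcal Fu\le\mathcal Fu'$, and hence $u\le u'$ at that point. So $u'=u$.

## 8. Optimality: proof of Theorem 1(c)

Let $k<n$. We choose a cone that is flat in $y$ near $\{y=0\}$. The solution is then extremely flat there at infinity, and this produces a singularity at the origin through the tail of the operator.

Let $\chi$ be smooth and convex, zero on $[0,2]$ and positive on $(2,\infty)$. Let $\phi$ be the norm whose unit ball is $\{|z|^2+\chi(|y|)\le1\}$. It is smooth away from $0$ and radial in $y$, and $\phi=|z|$ for $|y|\le2|z|$.

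Let $\varphi$ be the convolution of $\phi$ with the standard Gaussian. Then $\varphi$ is smooth and positive, $0<D^2\varphi\le C$, and $\varphi-\phi\to0$. Moreover

$$\Phi(y,z):=\varphi(y,z)-\varphi(0,z)\le Ce^{-c|z|^2}\qquad\text{for }|y|\le|z|.$$

By uniqueness, $u$ is radial in $y$. So $V(y,z)=u(y,z)-u(0,z)$ is nonnegative and nondecreasing in $|y|$. The centered ball $B_r\subset\mathbb R^k$ is therefore a minimizing set for $I_r[V(\cdot,z)]$.

Subtract the equation at $(0,z_0)$ from the equation at $x=(y,z_0)$. By (2.2),

$$V(x)-\Phi(x)=\int J\,d\nu,\qquad J(r,z)=I_r[V_x(\cdot,z)]-I_r[V(\cdot,z_0+z)].\tag{8.1}$$

**Step 1: for every $N$,**

$$V(y,z)\le C_N|z|^{-N}\qquad\text{for }|y|\le|z|/2,\ |z|\ge1.\tag{8.2}$$

Suppose that $V\le C|z|^{-N}$ on $\{|y|\le\beta|z|,\ |z|\ge1\}$, with $\beta\le1$. This is true for $N=-1$ and $\beta=1$. We show that the same holds with exponent $N+2s$ and any $\beta'<\beta$. Finitely many repetitions then give (8.2).

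Take $\bar x=(\bar y,\bar z)$ in the smaller cone, with $R=|\bar z|$ large. For a small $c$, the ball $\bar B_{2cR}(\bar x)$ lies in the larger cone. On it $0\le V\le m:=CR^{-N}$.

Let $x$ maximize $V-m|\cdot-\bar x|^2/(cR)^2$ over this ball. Then $|x-\bar x|\le cR$ and $V(\bar x)\le V(x)$. Also

$$|\nabla V(x)|\le Cm/R,\qquad V_x(a)\le Cm|a|^2/R^2\quad\text{for }|a|\le cR.$$

For $|(r,z)|\le cR$, use $B_r$ as a competitor in the first term of $J$, and use $V\ge0$ in the second. This gives $J\le Cm(r^2+|z|^2)/R^2$.

For the other $(r,z)$, use the competitor $B_r-y$. This gives
$$J\le-V(x)+\nabla_yV(x)\cdot y-\nabla_zV(x)\cdot z\le Cm(1+|z|/R).$$

By (8.1), $V(\bar x)\le\Phi(x)+CmR^{-2s}\le CR^{-N-2s}$, as required.

**Step 2.** Suppose that $u$ is $C^{2,\alpha}$ near $0$, with $2s-1<\alpha<1$. Take $x=(te_1,0)$ with $t>0$ small. Then $\nabla_yu(x)=pe_1$, where $ct\le p\le Ct$ by Theorem 1(a). The left side of (8.1) is $O(t^2)$. We split the integral at $|(r,z)|=\rho$, for a small fixed $\rho$.

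*Near part.* Using the competitor $B_r$ and the symmetry $y\mapsto-y$, we get

$$J\le\operatorname{avg}_{B_r}(u_x-u_0)(\cdot,z)=\operatorname{avg}_{B_r}(\delta_xu)_0(\cdot,z).$$

By assumption, $|(\delta_xu)_0(a)|\le C\min\{t^\alpha|a|^2,t^{1+\alpha}|a|\}$ for $|a|\le\rho$. So the near part is at most $Ct^{2+\alpha-2s}$.

*Far part.* Write

$$J=J_1+pt-V(x)-\nabla_zV(x)\cdot z,\qquad J_1=I_r[V(\cdot,z)-py_1]-I_r[V(\cdot,z)].$$

The term linear in $z$ integrates to zero, and $pt-V(x)=O(t^2)$. The competitor $B_r$ shows that $J_1\le0$ everywhere.

Fix $N$ and put $Z=t^{-1/N}$. For $|z|\ge Z$ and $r\le|z|/4$, use instead the ball of radius $r$ centered at $|z|e_1/4$. By (8.2), for small $t$,
$$J_1\le C_N|z|^{-N}-p|z|/4\le-ct|z|.$$
By the homogeneity of $\nu$, the far part is at most $Ct^2-ctZ^{1-2s}$.

Combining the two parts in (8.1), we find that for all small $t$

$$c\,t^{1+(2s-1)/N}\le Ct^{2+\alpha-2s}+Ct^2.$$

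Since $2+\alpha-2s>1$, this is false when $N$ is large and $t\to0$. This proves Theorem 1(c). ∎
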